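\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Iterated-Logarithmic Randomness in Partition Oracles\\ for Bounded Degree Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition oracle gives local access to a decomposition of a minor-free graph, with $n$ vertices and degree bound $d$, into pieces of constant size. At most $\eps dn$ edges are cut, and a shared random seed keeps the answers consistent. Kumar, Lahiri and Seshadhri recently showed that $\poly(d/\eps)\cdot\log n$ random bits suffice for an oracle with $\poly(d/\eps)$ queries.

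We prove that, for every $k\ge2$, a seed of $O(\log^{(k)}n+\log(d/\eps))$ bits suffices for an oracle with $k\cdot\poly(d/\eps)$ queries. Here $\log^{(k)}$ is the $k$-fold iterated logarithm. When the vertex labels come from $[N]$, the same bound holds with $N$ in place of $n$. We give a matching lower bound for all $N\ge n\log n$: an oracle with $T$ queries needs $\log^{(O(T))}N-T$ bits. When the vertex set is exactly $[n]$, we prove that no constant-query oracle has a seed of constant length. This answers an open problem of Kumar, Lahiri and Seshadhri, though our bound in that model does not match the upper bound.
\end{abstract}

\section{Introduction}

Graphs that exclude a fixed minor have small separators~\cite{AST90}. When the degree is bounded, repeated separation gives a \emph{hyperfinite decomposition}: after deleting $\eps dn$ edges, every component has $O(\eps^{-2})$ vertices. Hassidim, Kelner, Nguyen and Onak~\cite{HKNO09} showed that such decompositions can be accessed locally. Their \emph{partition oracle} takes a vertex and returns its piece, using a number of queries independent of $n$. The query complexity was made quasi-polynomial in $d/\eps$ by Levi and Ron~\cite{LR15}, and polynomial by Kumar, Seshadhri and Stolman (KSS)~\cite{KSS21}.

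A partition oracle is a local computation algorithm (LCA)~\cite{RTVX11}. Its calls share nothing but a random seed, so the seed is all that it stores. Kumar, Lahiri and Seshadhri (KLS)~\cite{KLS26} shortened the seed of the KSS oracle from linear length to $\poly(d/\eps)\cdot\log n$, and asked for the optimal length. Their bound sits at a natural barrier: the KSS oracle samples random vertices, and a single sample costs $\log n$ bits. We show that one can go below this barrier by any fixed number of logarithms, but that a constant number of bits is not enough.

\subsection{Main Results}

In the \emph{standard model}, the vertex set is $V=[n]$. A \emph{neighbor query} asks for one entry in the adjacency list of any vertex. In the \emph{general label model} of KLS, $V$ is an unknown $n$-subset of $[N]$, listed in an arbitrary order. A \emph{label query} $i\in[n]$ returns the $i$th vertex of the list. We also allow neighbor queries at labels outside $V$, which return ``absent''. Throughout, $\log x$ means $\max(1,\log_2x)$.

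\begin{definition}[\cite{HKNO09,KLS26}]
Let $\cP$ be a family of graphs with degree bound $d$. An \emph{$(\eps,T,r)$-partition oracle} for $\cP$ is a deterministic procedure that receives query access to $G\in\cP$, a seed of $r$ bits, and a vertex $v$. It outputs a set containing $v$, the \emph{piece} of $v$, subject to the following conditions.
\begin{enumerate}
\item (Consistency) For every seed, the pieces partition $V$ into connected sets.
\item (Cut bound) For at least $2/3$ of the seeds, at most $\eps dn$ edges join different pieces.
\item (Query complexity) Every call makes at most $T$ queries.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cP$ consist of the graphs of degree at most $d$ in a proper minor-closed family. For every $k\ge2$, there is an
\[
\big(\eps,\ k\cdot\poly(d/\eps),\ O(\log^{(k)}N+\log(d/\eps))\big)\text{-partition oracle}
\]
for $\cP$ in the general label model, and hence in the standard model with $N=n$. The polynomial and the hidden constant depend only on the minor-closed family.
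\end{theorem}

For $k=2$, the query complexity is $\widetilde O(d^2\eps^{-22})$. At the other end, $k=\log^*n$ gives $O(\log(d/\eps))$ bits and $\poly(d/\eps)\cdot\log^*n$ queries.

Our lower bounds are for \emph{linear forests} (disjoint unions of paths), with $d=2$. A minor-closed family that contains arbitrarily long paths contains all linear forests. In any other minor-closed family, the graphs of bounded degree have bounded components, and no randomness is needed.

\begin{theorem}\label{thm:label}
There is an absolute constant $c$ such that the following holds whenever $N\ge n\log n$ and $n\ge(2T)^{cT}$. Every $(1/4,T,r)$-partition oracle for $n$-vertex linear forests in the general label model satisfies $r+T\ge\log^{(cT)}N$.
\end{theorem}

Thus the seed of a constant-query oracle in this model can be as short as any fixed iterate of the logarithm, and it cannot be shorter than all of them. KLS proved a bound of $\omega_N(1)$, for cycles and with $N$ enormously larger than $n$. They asked whether any lower bound holds when the vertex set is $[n]$ \cite[Open Problem~1.4]{KLS26}. The answer is yes.

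\begin{theorem}\label{thm:standard}
For all $T$ and $r$ there is $n_0$ such that, for $n\ge n_0$, there is no $(1/4,T,r)$-partition oracle for $n$-vertex linear forests in the standard model.
\end{theorem}

\subsection{Main Ideas and Challenges}

{\bf Upper bound:} We use a new oracle that samples no vertices. Let $p_v$ be the distribution of a short random walk from $v$. Hyperfiniteness forces the entropy of $p_v$ to grow only logarithmically in the length of the walk. It follows that $p_u$ and $p_v$ are close for most edges $uv$. Each vertex $v$ picks an \emph{anchor} by applying a shared min-hash to a rounded version of $p_v$, so most neighbors pick the same anchor.

The analysis concerns one edge at a time. The hash therefore only has to tell apart the $\poly(d/\eps)$ vertices relevant to that edge, and fingerprints do this with about $\log\log N$ random bits. Each round of deterministic color reduction, run before hashing, adds one more logarithm.

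\medskip\noindent
{\bf Lower bounds:} Ramsey's theorem gives paths along which a local rule has constant output, and an oracle must cut nearly every edge of such a path. The difficulty is that an oracle can also query far away vertices. If there are spare labels, we use only those whose far queries land on absent labels or in a small set of isolated vertices.

When $V=[n]$, there are no spare labels. The oracle may jump from $v$ to its neighbors in a fixed expander on $[n]$. Then every vertex is read by others, and building one path changes the outputs on other paths. We use two devices.

The first is \emph{steering}: a queried address that depends on two or more vertices of a path can still be sent to a small set of isolated vertices. The second is \emph{mirroring}: for addresses that depend on a single vertex, we promise to join only vertices whose addresses give the same answers. This promise lets us remove a layer of vertices from the oracle's view before choosing the edges inside that layer. It works if every run enters the layer at most once, and an induction splits $V$ into such layers.

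This induction gives a bound $n_0$ of Ackermann type. We have not been able to match Theorem~\ref{thm:main} in the standard model, except for oracles that make no far queries (Remark~\ref{rem:local}).

\begin{problem}
Does every $(1/4,T,r)$-partition oracle for linear forests in the standard model satisfy $r+T\ge\log^{(O(T))}n$?
\end{problem}

\subsection{Related Work}

The closest work is that of KLS. Minor-free graphs also have deterministic distributed decompositions in $\poly(1/\eps)\cdot\log^*n$ rounds~\cite{CHW08,Cha23}. A direct simulation of these algorithms has neither constant nor polynomial query complexity.

Our upper bound combines known tools. Truncated diffusions are central to KSS. Bounding the distance between walks from adjacent vertices by an entropy increment is an argument from the study of harmonic functions~\cite{EK10,BDKY15}. For the connection between slowly varying distributions and hyperfiniteness, see Elek~\cite{Ele21}. Min-hashing is from~\cite{BCFM00}. Yoshida~\cite{Yos26} recently labeled vertices by applying shared thresholds to walk probabilities, in an oracle for general bounded degree graphs whose cost grows with $n$. The color reduction is that of Cole and Vishkin~\cite{CV86}, run on several functional graphs in parallel as in~\cite{GPS88,EMR18}.

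Ramsey arguments for local algorithms go back to Naor and Stockmeyer~\cite{NS95}. Tiling the labels by homogeneous sets was used for approximation lower bounds in~\cite{CHW08}; see also~\cite{LW08}. G\"o\"os, Hirvonen, Levi, Medina and Suomela~\cite{GHLMS16} eliminate far queries for many problems by hiding the input inside a much larger known graph. Our sets of isolated vertices play a similar role. Their reduction does not apply here, since an error of $\eps dn$ on the padded graph can exceed the size of the hidden input.

\section{The Lower Bound in the General Label Model}\label{sec:label}

\subsection{From Partitions to Colorings}

In this section and the next, $d=2$ and $\eps=1/4$, so the cut bound allows $n/2$ edges. All inputs are \emph{increasing forests}: linear forests in which labels increase along each path, with sorted adjacency lists. We let a neighbor query return both the predecessor and the successor of a vertex, with $\bot$ for a missing one. For each seed and input vertex, we regard the oracle as a decision tree of depth at most $T$, where $T\ge1$. It is extended arbitrarily to answers that no graph produces.

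Given an assignment of outputs to vertices, call $v$ a \emph{defect} if it has no successor, or if its successor has a different output. For a fixed seed, let $\chi(v)=1$ if $v$ is the largest vertex of its piece, and $\chi(v)=0$ otherwise. The \emph{signature} of $v$ is the list of these bits over all $2^r$ seeds.

\begin{claim}\label{clm:defect}
Let $\eta=1/(6T+3)$, and fix a seed. If $\chi$ has at most $\eta n$ defects on an increasing forest $G$, then at least $2n/3$ edges of $G$ are cut.
\end{claim}

\begin{proof}
Every piece has at most $2T+1$ vertices. Indeed, a run does not change if we delete all edges that touch no queried vertex. Its output must then be connected in a forest with at most $2T$ edges.

In a piece with two or more vertices, the second largest vertex is a defect. Hence at most $2T\eta n$ edges are uncut. Vertices without a successor are defects, so $G$ has at least $(1-\eta)n$ edges. At least $(1-(2T+1)\eta)n=2n/3$ of them are cut.
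\end{proof}

Let $\tw_0(x)=x$ and $\tw_{j+1}(x)=2^{\tw_j(x)}$. A set is \emph{homogeneous} for a coloring of $p$-sets if all its $p$-subsets have the same color.

\begin{fact}[Erd\H{o}s and Rado~\cite{ER52}]\label{fact:ramsey}
For $p\le L$, there is $R\le\tw_{O(p)}(K+L)$ such that every $K$-coloring of the $p$-subsets of an $R$-set has a homogeneous subset of size $L$.
\end{fact}

By removing such subsets one at a time, we can partition any set into homogeneous $L$-sets and a remainder of size less than $R$. We call this \emph{tiling}.

\begin{claim}\label{clm:free}
Suppose that each subset $Y\subseteq W$ of size at most $p$ is assigned a set $F(Y)$ of at most $b$ elements, disjoint from $Y$. If $|W|>L+Lb2^L$, then $W$ has an $L$-subset $S$ that is \emph{free}: $F(Y)\cap S=\emptyset$ for all $Y\subseteq S$ with $|Y|\le p$.
\end{claim}

\begin{proof}
Take a random sequence of $L$ distinct elements of $W$. Fix a set of at most $p$ positions, and condition on the set $Y$ that occupies them. Each other element lies in $F(Y)$ with probability at most $b/(|W|-L)$. Now take a union bound.
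\end{proof}

\subsection{Proof of Theorem~\ref{thm:label}}

Put $x=r+T$, $p=2T+1$ and $\eta=1/(3p)$. Suppose that $\log^{(cT)}N>x$, so that $N>\tw_{cT}(x)$. We construct an increasing forest on which $\chi$ has at most $\eta n$ defects for every seed. By Claim~\ref{clm:defect}, this contradicts the cut bound. A label is \emph{seen} in a run if it is the input or has appeared in an answer. Let $c_1$ be a large constant, with $c$ much larger than $c_1$.

\medskip\noindent
{\bf Case 1: $n\ge\tw_{c_1T}(x)$.} Both $n$ and $N/n$ are at least $\tw_{c_1T-1}(x)$. Call a label \emph{large} if it exceeds $n$. A \emph{reference run} is a run, on any seed and a large input, with answers of the following form.
\begin{itemize}
\item The label query $i$ returns $i$.
\item A neighbor query at a label in $[n]$ returns $(\bot,\bot)$.
\item A neighbor query at an unseen large label returns ``absent''.
\item A neighbor query at a seen large label returns two entries, each a large label or $\bot$.
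\end{itemize}
Let $Y$ be a set of at most $p$ large labels. At most $2^r(p+1)^p$ reference runs have all their seen large labels in $Y$. Let $F(Y)$ consist of all indices, and all labels outside $Y$, that these runs query.

View a $p$-set $\sigma$ of large labels as an increasing path. Color it with the signature produced by the reference runs that start at its median and answer queries at seen large labels according to this path. A \emph{block} is a free homogeneous set of $L=12p^2$ large labels. By Fact~\ref{fact:ramsey} and Claim~\ref{clm:free}, any $\tw_{O(T)}(x)$ large labels contain a block. So there are at least $N/(4L)$ disjoint blocks. For a block $S$, let $F(S)$ be the union of the sets $F(Y)$ with $Y\subseteq S$. Its size is at most $B=2^{L+r}T(p+1)^p$.

Choose a random $U\subseteq[n]$ of size $\lfloor\eta n/2\rfloor$. Each block satisfies $F(S)\cap[n]\subseteq U$ with probability at least $(\eta/4)^B$. Fix $U$ so that at least this fraction of the blocks do, and keep only those. Draw an arc from $S$ to $S'$ if $F(S)$ meets $S'$. Out-degrees are at most $B$, so at least a $1/(2B+1)$ fraction of the blocks form an independent set. Since $N/n\ge4(2B+1)(4/\eta)^B$, this leaves at least $n/L$ blocks.

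Take $\lfloor(n-|U|)/L\rfloor$ of these blocks as increasing paths. Add fewer than $L$ elements of $[n]$ to $U$ so that the paths and $U$ have $n$ vertices in total. Make the vertices of $U$ isolated, and list the vertices so that each $i\in U$ is in position $i$.

By induction on the queries, every run from a vertex of a block $S$ is a reference run. Indeed, each queried index or label in $[n]$ lies in $F(S)$, and hence in $U$. Each queried unseen large label lies in $F(S)$, and hence in no chosen block. So all vertices of $S$, except the first and last $T$, have the same signature. There are at most $|U|+pn/L\le\eta n$ defects.

\medskip\noindent
{\bf Case 2: $n<\tw_{c_1T}(x)$.} Here we follow the comparison-based argument of KLS, counting separately for each seed. Call a run \emph{closed} if its neighbor queries return ``absent'' exactly at unseen labels. For a set $Y$ of at most $p$ labels, at most $2^r(p+1)^p$ closed runs have all their seen labels in $Y$. Let $F(Y)$ be the set of labels outside $Y$ that they query.

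Color each $p$-set $Y$ by the list of these runs. In this list, replace each seen label by its rank in $Y$, each unseen queried label by a fixed symbol, and each output by the bit $\chi$. There are at most $\tw_{O(1)}(n+x)$ colors. Since $N>\tw_{cT}(x)$, there is a homogeneous set so large that, after its $p$ largest elements are set aside, it contains a free $n$-set $S$. Let $G$ be the increasing path on $S$, listed in increasing order.

By freeness, every run on $G$ is closed. Padding the seen labels with the elements set aside shows that, for a fixed seed, each step of a run depends only on the relative order of the labels seen so far. So at most $T(p+1)^p$ indices are ever queried with this seed. Mark the corresponding vertices and the two ends of the path.

Suppose that $v$ is at distance more than $2T+1$ from all marked vertices. The run from $v$ sees only vertices within distance $T$ of $v$ or of a marked vertex. Shifting the former by one step along the path preserves the relative order, and gives the run from the successor of $v$. So $v$ is not a defect of $\chi$. There are at most $(4T+3)(T(p+1)^p+2)\le\eta n$ defects. \qed

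\begin{remark}\label{rem:local}
Suppose that an oracle in the standard model queries only vertices it has seen, as the oracle of Theorem~\ref{thm:main} does. Then the signature of a vertex depends only on the $p$ labels around it. Tiling $[n]$ by homogeneous paths on $12p^2$ vertices gives $r+T\ge\log^{(O(T))}n$.
\end{remark}

\section{The Lower Bound in the Standard Model}\label{sec:standard}

We prove the following statement about arbitrary decision trees.

\begin{theorem}\label{thm:trees}
For all $T$, $K$ and $\eta>0$ there is $n_0$ such that the following holds for $n\ge n_0$. Suppose that each $v\in[n]$ computes an output in $[K]$ by a decision tree that makes at most $T$ neighbor queries at arbitrary vertices of $[n]$. Then some increasing forest on $[n]$ has at most $\eta n$ defects.
\end{theorem}

The signature takes at most $2^{2^r}$ values and is computed with $2^rT$ queries. So Theorem~\ref{thm:standard} follows from Theorem~\ref{thm:trees} and Claim~\ref{clm:defect}.

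\subsection{Systems and Programs}

\begin{definition}
A \emph{system} is a collection of disjoint subsets of $[n]$, called \emph{clouds}. Vertices in clouds are \emph{live}, and the others are \emph{dead}. The clouds are grouped into \emph{classes}, and each class has a \emph{radius}. A \emph{configuration} is an increasing forest on $[n]$ in which every edge lies inside a cloud.

A \emph{look} at a live vertex $x$, in a class of radius $\rho$, returns the \emph{window} of $x$: the set of vertices within distance $\rho$ of $x$. A \emph{possible window} is a subset of the cloud of $x$ that contains $x$ and has at most $\rho$ elements on each side of $x$.
\end{definition}

\begin{definition}
A \emph{program} $A$ has a decision tree $A_v$ for each live vertex $v$. Each internal node is a look at a live vertex, with one child for each possible window. The root looks at $v$, and the leaves carry outputs in $[K]$. The \emph{depth} of $A$ is the maximum number of looks on a branch. The \emph{load} of a class is the maximum number of looks into that class on a branch. All branches count, including those with inconsistent answers.
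\end{definition}

A \emph{task} is a system with a program. For a configuration $G$, let $\df(G)$ be the number of live vertices that are defects. One task \emph{$\eta$-reduces} to another if, for every configuration $G'$ of the second, there is a configuration $G$ of the first with $\df(G)\le\df(G')+\eta n$. Reductions compose, and their parameters add.

The next proposition removes one class from a task, provided its clouds are much larger on average than all the others.

\begin{proposition}\label{prop:elim}
For all positive integers $\kappa,T,K,\rho,B$ and all $\eta>0$, there is $M=M(\kappa,T,K,\rho,B,\eta)$ with the following property. Consider a task of depth at most $T$ with system $\cC\cup\cD$, where
\begin{itemize}
\item $\cC$ is a class with radius $\rho$, load at most $\kappa$, and at most $n/M$ clouds;
\item $\cD$ consists of at most $B$ other classes, whose clouds have size at most $B$.
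\end{itemize}
This task $\eta$-reduces to a task with system $\cD'\subseteq\cD$ and outputs in $[K]$. The clouds of $\cD'$ keep their classes and radii, and neither the depth nor the load of any class increases.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take the single cloud $[n]$ with radius $1$, and begin each tree with a look at its own vertex. Apply Proposition~\ref{prop:elim} with $\cD=\emptyset$ and with depth and load at most $T+1$. For $n\ge M$, the task $\eta$-reduces to the empty task, which has no defects.
\end{proof}

We prove the proposition by induction on $\kappa$. Since $\eta$ is arbitrary, it suffices to obtain an $O(\eta)$-reduction, with an absolute hidden constant.

\subsection{Steering}

We write $\sigma_q$ for the $q$th smallest element of a set $\sigma$.

\begin{fact}[Canonical Ramsey theorem~\cite{ER50}]\label{fact:canonical}
For all $p$ and $w$, every function $f$ on the $p$-subsets of a sufficiently large ordered set is \emph{canonical} on some $w$-subset $W$. That is, there is $I\subseteq[p]$ such that, for $\sigma,\sigma'\subseteq W$, we have $f(\sigma)=f(\sigma')$ if and only if $\sigma_q=\sigma'_q$ for all $q\in I$. The required size does not depend on the range of $f$.
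\end{fact}

\begin{claim}\label{clm:steer}
For all $p$, $s$, $M'\ge2$ and $\eta>0$, there is $M$ with the following property. Let $\cC$ be a collection of at most $n/M$ disjoint subsets of $[n]$. For $i\le s$, let $f_i$ map the $p_i$-subsets of these sets to $[n]$, where $1\le p_i\le p$.

Then there are a set $U\subseteq[n]$ with $|U|\le\eta n$, and disjoint $M'$-sets called \emph{cells}. Each cell lies inside a member of $\cC$, and the cells cover all but $\eta n$ elements of $\bigcup\cC$. On each cell $C$, each $f_i$ is of one of two kinds.
\begin{itemize}
\item \emph{Steered:} $f_i(\sigma)\in U$ for all $\sigma\subseteq C$.
\item \emph{Unary:} there are $q$ and $g:C\to[n]$ such that $f_i(\sigma)=g(\sigma_q)$ for all $\sigma\subseteq C$.
\end{itemize}
\end{claim}

\begin{proof}
Let $w$ be large. By Fact~\ref{fact:canonical}, we can greedily remove from the members of $\cC$ disjoint $w$-sets on which all the $f_i$ are canonical. For large $M$, at most $\eta n$ elements are left over. Put each element of $[n]$ in $U$ independently with probability $\eta$.

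Fix one of the $w$-sets $W$. The functions with $|I|\le1$ are unary on $W$; call the others \emph{wide}. For an $M'$-set $S\subseteq W$, let $Z(S)$ be the set of values taken by wide functions on subsets of $S$. Then $|Z(S)|\le h:=s2^{M'}$. If $Z(S)\subseteq U$, then $S$ can serve as a cell.

All sets on which a wide function takes a given value contain a common pair of elements. Hence each value lies in $Z(S)$ for at most $sw^{M'-2}$ sets $S$. Let $Y\subseteq W$ have size at least $\eta w$. It has at least $(\eta w/M')^{M'}$ subsets of size $M'$. We can therefore choose greedily $\gamma w^2$ of them with pairwise disjoint sets $Z(S)$, where $\gamma>0$ does not depend on $w$. The events $Z(S)\subseteq U$ for these sets are independent, and each has probability at least $\eta^h$.

Say that $W$ \emph{fails} if some such $Y$ contains no $S$ with $Z(S)\subseteq U$. This has probability at most $2^w\exp(-\gamma\eta^hw^2)$, which is at most $\eta$ for large $w$. If $W$ does not fail, we can remove cells from it until fewer than $\eta w$ elements remain.

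For some choice of $U$, the size of $U$ plus the total size of the failing sets is at most $2\eta n$. The cells then miss at most $4\eta n$ elements. Replacing $\eta$ by $\eta/4$ proves the claim.
\end{proof}

\subsection{Gates and Names}

We set up notation for both steps of the induction. Let $A$ be the given program, $X=\bigcup\cC$, and $p=2\rho+1$.

A \emph{gate} is a node that makes the first look into $X$ on its branch. A look into $\cD$ has at most $2^B$ children, so each tree has at most $2^{BT}$ gates. For each $u\in X$, number the gates that look at $u$, over all trees. Call $u$ \emph{heavy} if there are more than $J=\lceil2^{BT}/\eta\rceil$ of them. At most $\eta n$ vertices are heavy.

The \emph{code} of a window at a vertex $x$ of $\cD$ is the set of ranks, within the cloud of $x$, of the elements of the window other than $x$. It is a subset of $[B]$, and together with $x$ it determines the window. An isolated vertex has code $\emptyset$.

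A \emph{name} is a tuple $\nu=(j,a,b;c_1,\dots,c_i)$ with $j\in[J]$, $0\le a,b\le\rho$, $0\le i<T$, and $c_1,\dots,c_i\subseteq[B]$. The number $s$ of names depends only on $T,\rho,B,\eta$. Let $\sigma$ be a subset of size $a+b+1$ of a cloud of $\cC$. We define a node $\nu(\sigma)$ as follows.
\begin{enumerate}
\item Start at the $j$th gate that looks at $\sigma_{a+1}$, and answer it with the window $\sigma$.
\item Answer the next $i$ nodes, which must be looks into $\cD$, with the windows that have codes $c_1,\dots,c_i$. The node reached is $\nu(\sigma)$.
\end{enumerate}
If these steps cannot be carried out, $\nu(\sigma)$ is undefined. If $\nu(\sigma)$ is a look, let $f_\nu(\sigma)$ be the vertex it looks at. Otherwise let $f_\nu(\sigma)=1$.

\subsection{Load One: Mirroring}

Let $\kappa=1$, so that the gates are the only looks into $X$. Here we use only names with $a=b=\rho$. Put $L=\lceil pJ/\eta\rceil$, and let $R$ be given by Fact~\ref{fact:ramsey} for $p$, $L$ and $K$. Choose $M'\ge\max(4\rho,\,2^{Bs}RJ)/\eta$.

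\paragraph{Preparing the cells.}
The \emph{type} of a $p$-set $\sigma$ records, for every name $\nu$, whether $\nu(\sigma)$ is undefined, a leaf, or a look. For a leaf it also records the output, and for a look the class looked into. There are at most $(1+K+B)^s$ types.

Tile the clouds of $\cC$ by large sets on which the type is constant. Then apply Claim~\ref{clm:steer} to these sets and the functions $f_\nu$, with cell size $M'$ and parameter $\eta/B$. For large $M$, the cells cover all but $2\eta n$ vertices of $X$. On each cell, fix for each $f_\nu$ one of the two kinds that applies. Let $\cD'$ consist of the clouds of $\cD$ that are disjoint from $U$. At most $\eta n$ vertices of $\cD$ die.

Call $u\in X$ \emph{regular} if it is not heavy, lies in a cell, and has at least $2\rho$ elements of its cell on each side. All but $4\eta n$ vertices of $X$ are regular. A regular vertex $u$ can occupy any position in a $p$-subset of its cell. So if $\nu$ is a look on that cell and $f_\nu$ is unary with map $g_\nu$, then $g_\nu(u)$ is a vertex of $\cD$ in the class recorded by the type.

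\paragraph{The new program.}
For a live vertex $v$ of $\cD'$, the tree $A'_v$ follows $A_v$. Looks at dead vertices of $\cD$, and at irregular vertices of $X$, are not made: those vertices are treated as isolated. Suppose that $A_v$ reaches the $j$th gate of a regular vertex $u$. Set $\nu=(j,\rho,\rho)$ with no codes, and repeat the following step, using the common type of the cell of $u$.
\begin{itemize}
\item If $\nu$ is a leaf, stop with its output. If $\nu$ is undefined, stop with output $1$.
\item If $\nu$ is a look and $f_\nu$ is steered, append the code $\emptyset$ to $\nu$.
\item If $\nu$ is a look and $f_\nu$ is unary, look at $g_\nu(u)$ and append the code of its window to $\nu$. If $g_\nu(u)$ is dead, append $\emptyset$ without looking.
\end{itemize}
Fix any $p$-subset $\sigma$ of the cell with median $u$. The defined nodes $\nu(\sigma)$ for the names visited form a path in $A_v$ below the gate. Each look of $A'_v$ corresponds to a look into the same class on this path. So neither the depth nor any load increases.

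\paragraph{Extending a configuration.}
Let $G'$ be a configuration of $\cD'$. The \emph{profile} of a regular vertex $u$ lists the codes in $G'$ of the vertices $g_\nu(u)$, over all names $\nu$ that are unary looks on its cell. Split the regular vertices of each cell into at most $2^{Bs}$ groups by profile.

Within a group, color each $p$-set $\sigma$ by the output of the tree of its median, when the root is answered with $\sigma$ and all other looks are answered by $G'$. This is well defined because all other looks are into $\cD$. Tile each group by homogeneous $L$-sets. Add these to $G'$ as increasing paths, and call the result $G$. All other vertices of $X$ stay isolated.

Call a vertex \emph{interior} if it has at least $\rho$ vertices on each side in one of the new paths. The number of regular vertices that are not interior is at most
\[
2\rho n/L+2^{Bs}Rn/M'\le2\eta n/J.
\]
The interior vertices of a path all have the same output. Hence $X$ contains $O(\eta)n$ defects.

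Now let $v$ be a live vertex of $\cD'$. We claim that $A_v$ on $G$ and $A'_v$ on $G'$ have the same output, unless the run reaches a gate at a regular vertex that is not interior. This is clear if the run reaches no gate, or a gate at an irregular vertex.

Suppose that it reaches a gate at an interior vertex $u$ with window $\sigma$. We check by induction that both runs generate the same sequence of codes. Let $\nu$ be the current name, and suppose it is a look.
\begin{itemize}
\item If $f_\nu$ is steered, then $A_v$ looks at a vertex of $\cD$ in $U$. That vertex is isolated, so its code is $\emptyset$.
\item If $f_\nu$ is unary, then $A_v$ looks at $g_\nu(\sigma_q)$, while $A'_v$ uses the code at $g_\nu(u)$. These codes are equal because $\sigma_q$ and $u$ have the same profile.
\end{itemize}
So both runs stop at the same name, with the same output.

A regular vertex has at most $J$ gates, so the outputs differ for at most $2\eta n$ vertices $v$. Each of them creates at most two new defects. Counting also the vertices of $\cD$ that died, we get $\df(G)\le\df(G')+O(\eta)n$. This proves the case $\kappa=1$.

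\subsection{Higher Load: Splitting}

Let $\kappa\ge2$ and $m=2s+1$. We split $\cC$ into $m$ classes of load at most $\kappa-1$. For $i=1,\dots,m$ in turn, define
\[
B_i=\max(B+m,M_1,\dots,M_{i-1}),\qquad M_i=M(\kappa-1,T,K,2\rho,B_i,\eta/m).
\]
This is not circular, because $s$ does not depend on the sizes of the clouds of $\cC$. Apply Claim~\ref{clm:steer} to $\cC$ and all the functions $f_\nu$, with parameter $\eta$ and cell size $M'\ge(M_1+\dots+M_m)/\eta$. This determines $M$.

\paragraph{The new classes.}
Delete from the cells all heavy vertices and all vertices of $U$. Consider each remaining vertex $y$, and each $f_\nu$ that is unary on its cell, with map $g_\nu$. Draw an arc from $y$ to $g_\nu(y)$ if the latter is a remaining vertex other than $y$. Out-degrees are at most $s$, so the underlying graph has a proper coloring with $m$ colors.

In each cell, divide the vertices of color $i$ into sets of size $M_i$, discarding fewer than $M_i$ vertices. These sets are the clouds of a new class $\cC_i$, with radius $2\rho$. All other vertices of $X$ die, and there are at most $4\eta n$ of them.

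\paragraph{The new program.}
Simulate $A$, treating dead vertices as isolated. Make each look at a live vertex of $X$ with radius $2\rho$, and pass the window of radius $\rho$ to $A$. There is one exception. Suppose that the second look of $A$ into $X$ is at a vertex of the window $\sigma$ passed for its first look into $X$. Then we answer it from the window of radius $2\rho$ already obtained, without looking.

On every configuration of the new system, the live vertices keep their outputs. So this is a $4\eta$-reduction. The depth and the loads in $\cD$ do not increase.

We claim that each $\cC_i$ has load at most $\kappa-1$. A branch of the new program follows a branch of $A$, which looks into $X$ at most $\kappa$ times. We are done unless the first two of these looks exist and are both actually made. In that case, the first is at a live vertex $u$, which is not heavy, and passes a window $\sigma$ inside the new cloud of $u$. The second is at a live vertex $z\notin\sigma$, and $z=f_\nu(\sigma)$ for some name $\nu$.

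Since $z$ is live, $z\notin U$. So $f_\nu$ is unary, and $z=g_\nu(\sigma_q)$ for some $q$. There is an arc from $\sigma_q$ to $z$, so $z$ has a different color from $\sigma_q$, and hence from $u$. The two looks are into different classes, which proves the claim.

\paragraph{Removing the classes.}
Apply the induction hypothesis to $\cC_m,\cC_{m-1},\dots,\cC_1$, in this order. When we reach $\cC_i$, what is left of it has at most $n/M_i$ clouds and load at most $\kappa-1$. The rest of the system has at most $B_i$ classes, with clouds of size at most $B_i$. Each step is an $(\eta/m)$-reduction that increases neither the depth nor any load. At the end, only clouds of $\cD$ remain. This completes the proof of Proposition~\ref{prop:elim}. \qed

\section{A Partition Oracle from Token Diffusion}\label{sec:oracle}

We now return to general $d$ and $\eps$. Hidden constants may depend on the minor-closed family, which enters only through the following fact.

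\begin{fact}[\cite{AST90}]\label{fact:hyper}
For every proper minor-closed family there is a constant $C$ such that, for all $\delta\in(0,1]$, every $n$-vertex member has a set of at most $\delta n$ vertices whose removal leaves components of size at most $C/\delta^2$. In particular, if the degree is at most $d$, there is a partition into parts of size at most $C/\delta^2$ that cuts at most $\delta dn$ edges.
\end{fact}

\subsection{Diffusion and Key Parameters}

We use the following parameters, where $C_0$ is a large constant.
\begin{itemize}
\item[] $t$: Walk length, the least power of two above $C_0\eps^{-2}\log^3(d/\eps)$.
\item[] $Q=t^5$: Number of tokens.
\item[] $\Delta=(t+1)(d+1)Q^2$: Bound on the length of conflict lists.
\end{itemize}
Let $P$ be the lazy walk matrix, with $P_{uv}=1/(2d)$ for each edge $uv$ and $P_{vv}=1-\deg(v)/(2d)$. It is symmetric and stochastic. Let $p_v$ be the distribution after $t$ steps from $v$.

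\begin{definition}
The \emph{diffusion of $m$ tokens} from $v$ starts with the vector $m\mathbf 1_v$ and applies $x\mapsto\lfloor Px\rfloor$ a total of $t$ times, rounding coordinatewise. Let $x_v$ be the result for $m=Q$. The set of \emph{tokens} of $v$ is
\[
A_v=\{(z,i):z\in V,\ 1\le i\le x_v(z)\}.
\]
We write $\loss(v)=1-|A_v|/Q$.
\end{definition}

Each rounding loses less than $1$ in each coordinate, and $P$ does not increase the $\ell_\infty$ norm. So the result $x$ of diffusing $m$ tokens satisfies
\begin{equation}\label{eq:round}
m\,p_v(z)-t\le x(z)\le m\,p_v(z)\qquad\text{for all }z.
\end{equation}
The support always has size at most $m$, so $x$ can be computed with $tmd$ queries. Note also that $\loss(v)=\|p_v-x_v/Q\|_1$.

\subsection{Two Core Claims}

Let $X_0,X_1,\dots$ be the walk started at a uniformly random vertex. Every $X_j$ is uniform. For the partition of Fact~\ref{fact:hyper}, each step therefore crosses between parts with probability at most $\delta$. So $X_t$ lies outside the part of $X_0$ with probability at most $\delta t$.

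\begin{claim}\label{clm:loss}
$\sum_v\loss(v)=O(n/\sqrt t)$.
\end{claim}

\begin{proof}
Use the partition with $\delta=t^{-3/2}$, and let $S_v$ be the part containing $v$. Summing \eqref{eq:round} over $z\in S_v$ gives $\loss(v)\le1-p_v(S_v)+t|S_v|/Q$. The average of this bound over $v$ is at most $t^{-1/2}+C/t$.
\end{proof}

\begin{claim}\label{clm:entropy}
$\sum_{uv\in E}\|p_u-p_v\|_1=O\big(dn\sqrt{\log(dt)/t}\big)$.
\end{claim}

\begin{proof}
Let $H_j=H(X_j\mid X_0)$, with entropy in nats. Use the partition with $\delta=1/(dt^2)$, and condition on whether $X_t$ lies in the part of $X_0$. Given $X_0$, there are at most $(d+1)^t$ possible values of $X_t$. Hence
\[
H_t\le\ln2+\ln(C/\delta^2)+\delta t\cdot t\ln(d+1)=O(\log(dt)).
\]
By the Markov property and stationarity, the conditional mutual information $I_j=I(X_1;X_{j+1}\mid X_0)$ equals $H_{j+1}-H_j$. By the data processing inequality, $I_j$ is non-increasing in $j$. Thus $I_t\le H_t/t$.

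Let $q_v$ be the distribution after $t+1$ steps from $v$. Then $I_t$ is the expected Kullback--Leibler divergence of $p_{X_1}$ from $q_{X_0}$. The inequalities of Pinsker and Jensen give
\[
\frac1n\sum_{v,u}P_{vu}\|p_u-q_v\|_1\le\sqrt{2I_t}.
\]
Since $P_{vv}\ge1/2$, the triangle inequality gives, for each $v$,
\[
\sum_{u\sim v}\frac{\|p_u-p_v\|_1}{2d}\le\sum_{u\sim v}\frac{\|p_u-q_v\|_1}{2d}+\frac{\|p_v-q_v\|_1}{2}\le\sum_uP_{vu}\|p_u-q_v\|_1.
\]
Summing over $v$ yields $\sum_{uv\in E}\|p_u-p_v\|_1\le dn\sqrt{2I_t}$.
\end{proof}

\subsection{Shortening the Labels}

\begin{claim}\label{clm:tags}
For every $k\ge2$, each token can be given a \emph{tag} of $\beta\le\poly(d/\eps)\cdot\log^{(k-1)}N$ bits, computed deterministically with $k\cdot\poly(d/\eps)$ queries. Whenever $u$ and $v$ are equal or adjacent, the tokens of $A_u\cup A_v$ have distinct tags. For $k=2$, no queries are needed.
\end{claim}

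\begin{proof}
For $k=2$, the tag of $(z,i)$ is the pair itself, written in binary. Let $k\ge3$.

Let $I(z)$ be the support of the diffusion of $(t+1)Q$ tokens from $z$. If $x_u(z)\ge1$, then $p_z(u)=p_u(z)\ge1/Q$, so $u\in I(z)$ by \eqref{eq:round}. The \emph{conflict list} $\Gamma(z)$ consists of the vertices $z'\ne z$ such that $x_v(z')\ge1$ for some $v$ in or adjacent to $I(z)$. It has at most $\Delta$ elements, and can be computed with $\poly(d/\eps)$ queries. If $u$ and $v$ are equal or adjacent, and distinct vertices $z,z'$ occur in $A_u\cup A_v$, then $z'\in\Gamma(z)$.

For $a\in[\Delta]$, let $f_a(z)$ be the $a$th smallest element of $\Gamma(z)$, if it exists. Let $c_a^0(z)$ be the label of $z$ in binary. Define $c_a^{j+1}(z)$ to be the first position at which $c_a^j(z)$ and $c_a^j(f_a(z))$ differ, together with the bit of $c_a^j(z)$ in that position. If $f_a(z)$ does not exist, use the first position. By induction, $c_a^j(z)\ne c_a^j(f_a(z))$: if the two recorded positions agree, the recorded bits differ.

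The bit lengths satisfy $b_0\le\log N+2$ and $b_{j+1}=\lceil\log_2b_j\rceil+1$. By induction, $b_j\le\log^{(j+1)}N+5$.

The tag of $(z,i)$ is $(c_1^{k-2}(z),\dots,c_\Delta^{k-2}(z),i)$. If $z'=f_a(z)$, the tags at $z$ and $z'$ differ in coordinate $a$. To compute coordinate $a$, we follow $f_a$ for $k-2$ steps from $z$. So a tag needs at most $k\Delta$ conflict lists.
\end{proof}

\subsection{The Oracle and Its Seed}

Let $w=\lceil\log_2(2\beta Q^3)\rceil$. The seed consists of four uniform elements $\alpha,\gamma_0,\gamma_1,\gamma_2$ of the field $\mathbb F_{2^w}$. Read the tag of a token $a$ as a polynomial of degree less than $\beta$ with coefficients in $\{0,1\}$. The \emph{fingerprint} $\phi(a)$ is its value at $\alpha$. The \emph{priority} $h(a)\in\{0,\dots,Q-1\}$ is given by the first $\log_2Q$ bits of $\gamma_0+\gamma_1\phi(a)+\gamma_2\phi(a)^2$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
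{\tt anchor}$(v)$
\begin{enumerate}
\item Compute $A_v$ and the tags of its tokens. If $A_v$ is empty, $v$ has no anchor.
\item Otherwise, return the token of $A_v$ with least priority, breaking ties by tag.
\end{enumerate}
{\tt piece}$(v)$
\begin{enumerate}
\item If $v$ has no anchor, return $\{v\}$.
\item Otherwise, run a breadth-first search from $v$ through the vertices with the same anchor as $v$, and return the vertices reached.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{claim}\label{clm:edge}
An edge $uv$ is cut with probability at most
\[
1/Q+O(\log Q)\cdot\big(\|p_u-p_v\|_1+\loss(u)+\loss(v)\big).
\]
\end{claim}

\begin{proof}
If $\loss(u)\ge1/2$ or $\loss(v)\ge1/2$, the bound is trivial. Otherwise $Y=A_u\cup A_v$ has between $Q/2$ and $2Q$ tokens, with distinct tags. Two of them have the same fingerprint with probability at most $2Q^2\beta/2^w\le1/Q$. Fix an $\alpha$ for which this does not happen. The priorities on $Y$ are then uniform and $3$-wise independent.

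Fix $a\in Y$ and condition on $h(a)=j\ge1$. The other priorities are pairwise independent. The number of them below $j$ has mean $\mu=(|Y|-1)j/Q\ge j/4$ and variance at most $\mu$. By Chebyshev's inequality, this number is zero with probability at most $4/j$. So $a$ is the first token of $Y$, in the order by priority and tag, with probability at most
\[
\frac1Q\Big(1+\sum_{j=1}^{Q-1}\frac4j\Big)=O\Big(\frac{\log Q}{Q}\Big).
\]
If the first token of $Y$ lies in $A_u\cap A_v$, it is the anchor of both vertices, and the edge is not cut. Take a union bound over the other tokens, whose number is
\[
|A_u\triangle A_v|=\|x_u-x_v\|_1\le Q\big(\|p_u-p_v\|_1+\loss(u)+\loss(v)\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

{\bf Consistency.} For a fixed seed, the anchor of a vertex does not depend on the call that computes it. The pieces are the connected components of the sets of vertices with a common anchor, together with singletons.

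\medskip\noindent
{\bf Cut bound.} Sum Claim~\ref{clm:edge} over the edges, and apply Claims~\ref{clm:loss} and~\ref{clm:entropy}. The expected number of cut edges is
\[
O\Big(dn\cdot\log t\cdot\sqrt{\log(dt)/t}\Big).
\]
This is at most $\eps dn/3$ when $C_0$ is large enough. Markov's inequality gives the cut bound.

\medskip\noindent
{\bf Query complexity.} If $v$ has anchor $(z,i)$, then $p_z(v)=p_v(z)\ge1/Q$. So a piece has at most $Q$ vertices, and {\tt piece} calls {\tt anchor} at most $(d+1)Q$ times. Each call computes one diffusion and at most $Q$ tags. The total is $k\cdot\poly(d/\eps)$ queries. For $k=2$, tags need no queries, and the total is $O(d^2tQ^2)=\widetilde O(d^2\eps^{-22})$.

\medskip\noindent
{\bf Seed length.} The seed has $4w$ bits. By Claim~\ref{clm:tags}, $w\le\log^{(k)}N+O(\log(d/\eps))$. \qed

\end{document}
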